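\documentclass[prb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Exact Free Energy and Order of Transition of Large-$n$
Ginzburg-Landau Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that the screened effective potential gives the free
energy of the lattice O($n$) Ginzburg-Landau model exactly to order
$n^0$, for all fixed values of $ne^2$ and $n^2\lambda$ and in every
dimension $d\ge3$. A sharp threshold in $\lambda$ follows. Below it,
the transition is discontinuous for every sufficiently large finite
$n$. At and above it, the discontinuity per component vanishes as
$n\to\infty$, although the same nonanalytic term is present. For $d=3$
and small lattice spacing, the threshold tends to the value
$\lambda/e^2=32/(\pi^2n)$ predicted by Arnold and Yaffe.
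\end{abstract}

\maketitle

\section{Prelude}

Halperin, Lubensky, and Ma\cite{HLM} found that integrating out the
magnetic field of a superconductor leaves a cubic term in the effective
potential. Taken at face value, this term makes the transition
discontinuous for any self-coupling and any number $n$ of field
components. Schakel\cite{Schakel} objected that the term disappears
once the vector field is screened by many scalars. He argued from a
1-loop effective free energy that a nonanalytic term does not decide
the order of the transition.

Both arguments rest on a truncated expansion. So do the large-$n$
calculations of Arnold and Yaffe\cite{AY} and of Arnold and
Wright\cite{AW}, which predict the coupling at which the order changes.
A discontinuous transition, however, is a singularity of the free
energy in infinite volume. To establish or exclude one, the omitted
terms have to be controlled, and this in a regime where the fields are
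gapless.

In this paper we bound the full partition function of the lattice model
from above and from below, and show that the bounds meet at large $n$.
This yields the exact condition for a discontinuity of order one per
component. When the condition holds, we prove that the discontinuity is
present at finite $n$ and find its limiting size. Neither the rescaled
charge nor the rescaled self-coupling is assumed to be small.

\section{Cubic Term}

We take a periodic cubic lattice of unit spacing in $d\ge3$ dimensions,
with $V=L^d$ sites and $L$ a power of two. Each site carries $N=n/2$
complex fields, $\phi_x\in\mathbb C^N$. Each link carries a real
variable $\theta_{xy}=-\theta_{yx}$, which represents $eA_\mu$. The
Boltzmann weight is $\exp(-E)$, with
\begin{equation}\label{GL}
E=\sum_{\langle xy\rangle}|\phi_x-{\rm e}^{-i\theta_{xy}}\phi_y|^2
+\sum_x\left(m^2|\phi_x|^2+\lambda|\phi_x|^4\right)
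+\frac1{2e^2}\|\curl\theta\|^2 .
\end{equation}
The first sum is written $(\phi,-\Delta_\theta\phi)$. We fix $g,u>0$
and put
\begin{equation}\label{scale}
e^2=\frac gN,\qquad \lambda=\frac u{N^2},\qquad
m^2=\frac{r-2uG}N+\frac1{N^2},\qquad
\rho_x=\frac{|\phi_x|^2}N-G .
\end{equation}
Here $G=\int_k1/\hat k^2$, where $\hat k^2=\sum_\mu4\sin^2(k_\mu/2)$
and $\int_k=\int d^dk/(2\pi)^d$ runs over the Brillouin zone. The
parameter $r$ plays the role of temperature.

With $H_\theta=-\Delta_\theta+N^{-2}$, the partition function relative
to that of free fields is, after dropping a constant,
\begin{equation}\label{Z}
Z=(\det H_0)^N\left\langle\int D\phi\,
\exp\Big[-(\phi,H_\theta\phi)-\sum_x(r\rho_x+u\rho_x^2)\Big]
\right\rangle_0 .
\end{equation}
The measure is normalized by
$\int D\phi\,{\rm e}^{-(\phi,H\phi)}=(\det H)^{-N}$, and
$\langle\cdot\rangle_0$ is the normalized average with the Maxwell
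weight. This average is defined by inserting
$\exp(-\alpha\|\theta\|^2)$ and letting $\alpha\to0$ at fixed $L$. The
integrand is periodic in the curl-free part of $\theta$, which is
therefore averaged uniformly. A gauge transformation turns that part
into a constant $h$ with $|h_\mu|\le\pi/L$.

The free energy density $f_{N,L}=-V^{-1}\ln Z$ is concave in $(r,u)$,
and $\partial_rf_{N,L}=\langle\rho_x\rangle$. For fixed $N$, the
estimates below bound it locally uniformly in $L$. We write $f_N$ for
its limit along any convergent subsequence $L\to\infty$; no statement
depends on the choice. A discontinuous transition is a jump of
$f_N'(r)$, that is, of $\langle|\phi|^2\rangle/N$. Throughout, $o(1)$
denotes a quantity that vanishes when first $L\to\infty$ and then
$N\to\infty$, and $o(V)=V\,o(1)$.

If the scalar field is frozen at $|\phi|^2=N\rho$, the vector field
contributes $\frac12(d-1)\int_k\ln(1+2g\rho/\hat k^2)$ to the 1-loop
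potential. In $d=3$ this contains the cubic term
$-(2g\rho)^{3/2}/6\pi$. It predicts a jump for every $u$, independent
of $N$ and equal to $g^3/(18\pi^2u^2)$ in the continuum.\cite{HLM}

\section{Screened Potential}

Screening is most easily controlled in terms of closed walks. Let
$\omega$ be a closed nearest-neighbor walk with a marked starting point
and $|\omega|$ steps, and let $a(\omega)$ be the sum of a link field
$a$ along it. The polarization operator is defined by
\begin{equation}\label{Piloop}
(a,\Pi a)=\sum_\omega\frac{(2d)^{-|\omega|}}{|\omega|}\,a(\omega)^2,
\end{equation}
where walks winding around the lattice are omitted. It is nonnegative
and vanishes on gradients.

By Eq.~(\ref{Gamma}) below, $\frac12(a,\Pi a)$ is the quadratic term of
$\ln\det(-\Delta_a)$. Expanding that determinant in momentum space,
with a mass that is removed at the end, gives
\begin{equation}\label{Pik}
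\Pi_{\mu\nu}(k)=4\int_p\sin p_\mu\sin p_\nu
\left[\frac1{\hat p^4}-\frac1{\hat p_+^2\,\hat p_-^2}\right],
\qquad p_\pm=p\pm k/2 .
\end{equation}
The first term equals $2\delta_{\mu\nu}\int_p\cos p_\mu/\hat p^2$ by
partial integration, so $\Pi\le2G$. We regard $\Pi(k)$ as a matrix on
the $d-1$ transverse polarizations, with trace $\tr$.

The walks around single plaquettes show that
$\Pi\ge2(2d)^{-4}\hat k^2$. For $|k|\ll|p|\ll1$, the bracket in
Eq.~(\ref{Pik}) behaves as $[k^2p^2/2-(k\cdot p)^2]/p^8$. In $d=3$ we
may thus rescale $p$ by $|k|$ and obtain the continuum bubble, while in
$d=4$ this range produces a logarithm. As $k\to0$,
\begin{equation}\label{small}
\Pi(k)\simeq\frac{|k|}{16}\quad(d=3),\qquad
\Pi(k)\simeq\frac{k^2}{24\pi^2}\ln\frac1{|k|}\quad(d=4).
\end{equation}

The lattice version of the screened potential\cite{AY,Schakel} is
\begin{equation}\label{pot}
{\cal V}(\rho)=r\rho+u\rho^2+W(\rho),\qquad
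W(\rho)=\frac12\int_k\tr\ln
\left[1+g\,\frac{\Pi(k)+2\rho}{\hat k^2}\right],
\end{equation}
for $\rho\ge0$. In terms of $D_\rho=(\hat k^2/g+\Pi+2\rho)^{-1}$,
\begin{equation}\label{der}
W'=\int_k\tr D_\rho,\qquad W''=-2\int_k\tr D_\rho^2,\qquad
W'''=8\int_k\tr D_\rho^3>0 .
\end{equation}
Hence ${\cal V}$ is convex precisely when $u\ge u_{\rm c}$, where
\begin{equation}\label{uc}
u_{\rm c}=\int_k\tr\left[\hat k^2/g+\Pi(k)\right]^{-2}.
\end{equation}
By the plaquette bound and Eq.~(\ref{small}),
$u_{\rm c}\le\int_k\tr\Pi^{-2}<\infty$ for all $g$ and all $d\ge3$.
Without $\Pi$, the integral (\ref{uc}) would diverge in $d=3$ and $4$.

To find the minima, write
${\cal V}(\rho)-{\cal V}(0)=\rho\,[r+q(\rho)]$, with
\begin{equation}
q(\rho)=u\rho+\int_0^1ds\,W'(s\rho).
\end{equation}
This function is strictly convex, tends to infinity, and has
$q'(0)=u-u_{\rm c}$. Let $\rho_1$ be its minimizer on $[0,\infty)$, and
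put $r_1=-q(\rho_1)$. Then $\rho_1>0$ if and only if $u<u_{\rm c}$.

For $r>r_1$, the only minimizer of ${\cal V}$ is $\rho_*=0$. For
$r=r_1$, the minimizers are $0$ and $\rho_1$. For $r<r_1$, the
minimizer $\rho_*$ is positive, and it is unique because ${\cal V}'$ is
strictly convex. The function
\begin{equation}
f(r)=\min_{\rho\ge0}{\cal V}(\rho)
\end{equation}
thus has derivative $\rho_*$, which is continuous apart from a jump of
size $\rho_1$ at $r_1$.

So far these are properties of an approximate potential. In the next
three sections we prove the following statements about the model
(\ref{GL}) itself, for every $d\ge3$ and $g,u>0$.

\begin{itemize}
\item[(A)] {\it For every $r$, $f_{N,L}(r)=f(r)+o(1)$.}

\item[(B)] {\it If $u<u_{\rm c}$, then for every sufficiently large $N$
the derivative $f_N'$ has a jump at a point $r_N$. As $N\to\infty$,
this point tends to $r_1$ and the size of the jump tends to
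$\rho_1>0$.}

\item[(C)] {\it If $u\ge u_{\rm c}$, the largest jump of $f_N'$ on any
bounded interval tends to zero. If $u=u_N\to\infty$, as it does at
fixed $\lambda/e^2$, the same holds on $r>-2Mu_N$ for any fixed $M>0$.}

\item[(D)] {\it Let $\omega$ be a fixed closed walk in $\mathbb Z^d$,
and $J(k)$ the Fourier transform of its current. If the minimizer
$\rho_*$ is unique, then}
\begin{equation}\label{Wilson}
N\langle1-\cos\theta(\omega)\rangle
=\frac12\int_kJ^\dagger D_{\rho_*}J+o(1).
\end{equation}
\end{itemize}

Statement (D) identifies $D_{\rho_*}/N$ as the leading propagator of
the vector field. It has a Meissner mass for $r<r_1$ and none for
$r>r_1$, so $r_1$ is the superconductor-normal transition of the
limiting theory.

\section{Scalar Determinant}

Put $z=(2d+N^{-2})^{-1}$. Expansion in the hopping term gives the
convergent series
\begin{align}
\Gamma(\theta):=\ln\frac{\det H_\theta}{\det H_0}
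&=\sum_\omega\frac{z^{|\omega|}}{|\omega|}\,[1-\cos\theta(\omega)],
\label{Gamma}\\
H_\theta^{-1}(x,x)&=\sum_{\omega:x\to x}z^{|\omega|+1}\cos\theta(\omega),
\label{Green}
\end{align}
where the second sum includes the walk of length zero. Every term of
$\Gamma$ is nonnegative, which is the diamagnetic
inequality.\cite{BFS} The binomial series likewise gives
$\Tr H_\theta^{-p}\le\Tr H_0^{-p}$ for $p>0$.

Winding walks have at least $L$ steps, so their weight per site
vanishes as $L\to\infty$ at fixed $N$. The other walks with more than
$R$ steps contribute at most $\delta_R$ in absolute value to
Eq.~(\ref{Green}). Here $\delta_R$ is independent of $N$ and $L$, and
$\delta_R\to0$ as $R\to\infty$ because $G$ is finite. Comparing the
two series, we find
\begin{equation}\label{trace}
\Tr(H_0^{-1}-H_\theta^{-1})\le R\,\Gamma(\theta)+2\delta_RV+o(V).
\end{equation}

Now fix $t>0$ and $0<\epsilon<1$. Let $v$ be a real function on the
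sites, possibly depending on $\theta$, such that
\begin{equation}\label{cond}
|v_x|\le t,\qquad v/N\le(1-\epsilon)H_\theta\quad\text{as operators}.
\end{equation}
The eigenvalues of $K=H_\theta^{-1/2}vH_\theta^{-1/2}/N$ are at most
$1-\epsilon$, and on this range
$\ln(1-y)\ge-y-C_\epsilon|y|^{5/4}$. H\"older's inequality for traces
gives
\begin{equation}
N\Tr|K|^{5/4}\le t^{5/4}N^{-1/4}\Tr H_0^{-5/4}=o(V),
\end{equation}
because $\int_k|\hat k|^{-5/2}$ converges for $d\ge3$. Since
$H_\theta^{-1}(x,x)\le H_0^{-1}(x,x)=G+o(1)$, we also have
\begin{equation}
N\Tr K\le G\sum_xv_x+t\Tr(H_0^{-1}-H_\theta^{-1})+o(V).
\end{equation}
Taking $R=\sqrt N/t$ in Eq.~(\ref{trace}), we arrive at
\begin{equation}\label{key}
N\ln\frac{\det(H_\theta-v/N)}{\det H_0}
\ge(N-\sqrt N)\,\Gamma(\theta)-G\sum_xv_x-o(V).
\end{equation}
The error is uniform over all $\theta$ and $v$ obeying
Eq.~(\ref{cond}). No smallness of the vector field has been assumed.
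The estimate will be used together with the identity
\begin{equation}\label{shift}
(\phi,H_\theta\phi)=\big(\phi,(H_\theta-v/N)\phi\big)
+G\sum_xv_x+\sum_xv_x\rho_x ,
\end{equation}
whose middle term cancels the corresponding one in Eq.~(\ref{key}).

\section{Exact Free Energy}

We first bound $f_{N,L}$ from above. Fix $\rho\ge0$ and the constant
part $h$ of the vector field. As a trial distribution, take
$\theta=h+a/\sqrt N$, with $a$ a transverse Gaussian field of
covariance $D_\rho(k)$, $k\ne0$. Given $\theta$, let $\phi$ be Gaussian
with covariance $H_\theta^{-1}$ and constant mean
$\Phi=(\sqrt{N\rho},0,\dots,0)$. Jensen's inequality gives
\begin{equation}\label{Jensen}
-\ln Z\le S+\sup_h\Big\langle N\Gamma(\theta)+(\Phi,H_\theta\Phi)
+\sum_x(r\rho_x+u\rho_x^2)\Big\rangle_{\rm trial},
\end{equation}
where the relative entropy of the vector field is
\begin{equation}
S=\frac12\sum_{k\ne0}\tr
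\left[\hat k^2D_\rho/g-1-\ln(\hat k^2D_\rho/g)\right].
\end{equation}
The inequality $1-\cos y\le y^2/2$ implies
\begin{equation}
N\Gamma(\theta)+(\Phi,H_\theta\Phi)
\le\tfrac12\big(a,(\Pi+2\rho)a\big)+o(V).
\end{equation}
On averaging and adding $S$, only the logarithm survives, and the sum
is $VW(\rho)+o(V)$.

Given $\theta$, the variable $\rho_x$ has mean
$\rho+H_\theta^{-1}(x,x)-G$ and variance $O(1/N)$. For each fixed
nonwinding walk, $\theta(\omega)$ has mean square $O(1/N)$. By
Eq.~(\ref{Green}) and $\delta_R\to0$, it follows that $\rho_x\to\rho$
in mean square. Choosing $\rho$ to minimize ${\cal V}$, we obtain
\begin{equation}\label{upper}
f_{N,L}(r)\le f(r)+o(1).
\end{equation}

The lower bound has to produce the photon mass term without assuming a
condensate. Divide the sites into disjoint cubes $B$ of side $\ell$, a
fixed power of two. Let $\nu_B(\theta)\ge0$ be the lowest eigenvalue of
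the kinetic form restricted to the links inside $B$. Dropping the other
links shows that $H_\theta$ dominates multiplication by $\nu_B$.
Therefore
\begin{equation}
v_x=\min\{(1-\epsilon)N\nu_B,\,-r\},\qquad x\in B,
\end{equation}
satisfies Eq.~(\ref{cond}) with $t=1+|r|$. With this choice,
\begin{equation}\label{UB}
(r+v_x)\rho_x+u\rho_x^2\ge-\frac{(r+v_x)^2}{4u}
=\min_{\rho\ge0}\big\{[r+(1-\epsilon)N\nu_B]\rho+u\rho^2\big\}=:U_B .
\end{equation}
The minimum is attained in $I=[0,|r|/2u]$, and $U_B\ge-r^2/4u$.

Insert Eqs.~(\ref{shift}) and (\ref{UB}) in $Z$, integrate over $\phi$,
and apply Eq.~(\ref{key}). Let $\Gamma_B$ be the part of $\Gamma$ due
to walks inside $B$ with at most $R$ steps, where $R$ is now fixed. All
other walks may be dropped, so that
\begin{equation}\label{local}
Z\le{\rm e}^{o(V)}\Big\langle\prod_B
\exp\big[-(N-\sqrt N)\Gamma_B-\ell^dU_B\big]\Big\rangle_0 .
\end{equation}
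By gauge invariance, each factor depends only on the field strength in
its own cube. Cutting the scalar links at the outset would have cost a
free energy of order $N/\ell$ per site. Equation (\ref{key}) avoids
this loss.

The cubes are still coupled by the Maxwell weight. The field
$\sqrt{N/g}\,\curl\theta$ is Gaussian, with covariance the orthogonal
projection $P$ onto curls. Its restriction to plaquettes inside the
cubes lies in the space ${\cal F}$ of fields that are a curl in each
cube separately. On ${\cal F}$ it has covariance $\Sigma\le1$, given by
$(F,\Sigma F)=\|PF\|^2$. Independent cubes would have covariance $1$,
so the ratio of the two densities is at most $(\det\Sigma)^{-1/2}$.

Now $\Sigma=1$ on curls of link fields that vanish on all links
touching a face of a cube. This subspace has codimension at most
$CV/\ell$ in ${\cal F}$. Moreover, any $F\in{\cal F}$ is, in the axial
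gauge of each cube, the curl of a link field of norm at most
$C\ell^d\|F\|$. Extend that field by zero to the links between cubes,
and call its curl on the whole lattice $\tilde F$. Then
\begin{equation}
\|F\|^2=(F,\tilde F)=(PF,\tilde F)\le C\ell^d\|PF\|\,\|F\|,
\end{equation}
so $\Sigma\ge(C\ell^d)^{-2}$. Making the cubes independent therefore
costs at most a factor $\exp(CV\ell^{-1}\ln\ell)$, with $C$ depending
only on $d$.

In a single cube, write $\theta=a/\sqrt N$ with $a$ orthogonal to the
gradients. The Gaussian weight $\exp[-(a,Qa)/2g]$, where
$(a,Qa)=\|\curl a\|^2$, is independent of $N$. For fixed $a$ and
$N\to\infty$,
\begin{equation}
(N-\sqrt N)\Gamma_B\to\tfrac12(a,\Pi_Ba),\qquad
N\nu_B\to\|a\|^2/\ell^d ,
\end{equation}
where $\Pi_B$ is given by Eq.~(\ref{Piloop}) restricted to the walks in
$\Gamma_B$. The second limit is second-order perturbation theory for a
simple eigenvalue. The first-order perturbation maps the constant
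eigenvector to a multiple of the divergence of $a$, which vanishes.

By dominated convergence, the average for one cube tends to
\begin{equation}
\Big\langle\max_{\rho\in I}\exp\big[-\ell^d(r\rho+u\rho^2)
-\tfrac12\big(a,(\Pi_B+2\rho')a\big)\big]\Big\rangle ,
\qquad\rho'=(1-\epsilon)\rho .
\end{equation}
Rounding $\rho$ down to a multiple of $1/\ell$ costs at most a factor
$\exp(|r|\ell^{d-1})$. The maximum can then be taken outside the
average at the cost of a factor $1+\ell|r|/2u$.

The remaining Gaussian average is
$\det[1+gQ^{-1}(\Pi_B+2\rho')]^{-1/2}$, with the determinant taken
orthogonally to the gradients. Replacing $Q$ by $Q+\epsilon$ can only
lower this determinant. Since $Q$ and $\Pi_B$ vanish on the
$(\ell^d-1)$-dimensional space of gradients, it then equals
\begin{equation}\label{dets}
\frac{\det(Q+\epsilon+g\Pi_B+2g\rho')}{\det(Q+\epsilon)}
\left(1+\frac{2g\rho'}\epsilon\right)^{1-\ell^d},
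\end{equation}
with determinants over all links of the cube.

Both matrices in Eq.~(\ref{dets}) have finite range, and their spectra
lie in an interval $[\epsilon,C]$ independent of $\ell$. They are
translation invariant except in a layer of fixed width along the faces.
Approximating the logarithm uniformly by polynomials shows that
$\ell^{-d}\ln\det$ tends to the corresponding momentum integral as
$\ell\to\infty$, uniformly for $\rho\in I$. The longitudinal mode
cancels the last factor. Thus
\begin{equation}
\liminf_{N\to\infty}\,\liminf_{L\to\infty}f_{N,L}\ge
\min_{\rho\in I}\left\{r\rho+u\rho^2+\frac12\int_k\tr\ln
\left[1+g\,\frac{\Pi_R+2(1-\epsilon)\rho}{\hat k^2+\epsilon}\right]
\right\},
\end{equation}
where $\Pi_R$ retains the walks with at most $R$ steps.

As $R\to\infty$ and $\epsilon\to0$, the last term increases to
$W(\rho)$, uniformly on $I$ by Dini's theorem. Together with
Eq.~(\ref{upper}) this proves (A). By concavity, the convergence is
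locally uniform in $(r,u)$.

To obtain (D), add $\tau N\sum_x[1-\cos\theta(\omega+x)]$ to $E$, with
$|\tau|<(2d)^{-|\omega|}/2|\omega|$. This changes the coefficient of
the translates of one walk in $N\Gamma$, and leaves it positive for
large $N$. Both bounds therefore hold with $\Pi$ replaced by
$\Pi+\tau JJ^\dagger$. The free energies are concave in $\tau$, and
their limit is differentiable at $\tau=0$ when $\rho_*$ is unique.
Their derivatives then converge, which is Eq.~(\ref{Wilson}).

\section{Order of Transition}

When concave functions converge to a continuously differentiable one,
their one-sided derivatives converge locally uniformly. For fixed
$u\ge u_{\rm c}$, statement (C) thus follows from (A).

For $u\to\infty$, write
$r\rho_x+u\rho_x^2=\sigma|\phi_x|^2+u(\rho_x-s)^2+{\rm const}$, where
$N\sigma=r+2us$. For $-2Mu<r\le0$, choose $\sigma=0$ and
$\rho=s=-r/2u$. For $r>0$, choose $\rho=0$ and
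$s=\int_k(\hat k^2+\sigma)^{-1}-G$, which fixes a unique $\sigma>0$.
The resulting $s$ is continuous in $r$.

Let $\tilde Z(u')$ be the partition function (\ref{Z}) with $H+\sigma$
in place of $H$ and with potential $u'(\rho_x-s)^2$. The diamagnetic
inequality gives $\tilde Z(u/2)\le1$. The trial bound (\ref{Jensen})
gives $-V^{-1}\ln\tilde Z(u)\le W(M)+(1+u)\,o(1)$. This is uniform in
$r$ and $u$, because $\sigma\rho=0$ and the extra mass only lowers the
weights of the walks. By Jensen's inequality,
\begin{equation}
\langle(\rho_x-s)^2\rangle
\le\frac2{uV}\ln\frac{\tilde Z(u/2)}{\tilde Z(u)}
\le\frac{2W(M)}u+o(1).
\end{equation}
Hence $f_N'$ is uniformly close to a continuous function, and (C) is
proved.

Statement (B) does not follow from (A) alone, since smooth functions
can converge to one with a kink. We must show that intermediate
densities are excluded at finite $N$.

The first step is to control the spatial variation of $\rho_x$. Fix
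$t>0$ and a sign for each link, and define $v$ by
$\sum_x(v_x+1)\rho_x=t\sum_{\langle xy\rangle}\pm(\rho_x-\rho_y)$.
For any complex field $\psi$, Schwarz's inequality gives
\begin{equation}
\frac tN\sum_{\langle xy\rangle}\big||\psi_x|^2-|\psi_y|^2\big|
\le\frac{2t\sqrt d}N\,(\psi,-\Delta_\theta\psi)^{1/2}\|\psi\|
\le\frac12(\psi,-\Delta_\theta\psi)+\frac{2dt^2}{N^2}\|\psi\|^2 .
\end{equation}
So $v/N\le H_\theta/2$ once $N\ge2dt^2$, while $|v_x|\le2dt+1$.
Equations (\ref{key}) and (\ref{shift}) then yield
\begin{equation}
Z\,\Big\langle\exp\sum_x(v_x+1)\rho_x\Big\rangle
\le\exp\big[V(1-r)^2/4u+o(V)\big].
\end{equation}
Summing over the $2^{dV}$ choices of sign and using (A), we get
\begin{equation}\label{rough}
\Big\langle\exp\Big(t\sum_{\langle xy\rangle}|\rho_x-\rho_y|\Big)
\Big\rangle\le{\rm e}^{C_1V}
\end{equation}
for bounded $r$, for $N\ge N(t)$, and for $L$ large. The constant $C_1$
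does not depend on $t$.

The second step uses reflection positivity. Given the fields in a pair
of opposite lattice planes, the two halves of the lattice are
independent mirror images. The measure is therefore reflection positive
for $\alpha>0$, and also in the limit $\alpha\to0$.

Cover the lattice with closed blocks of side $b$, a power of two, so
that neighbors share a face. For a reflection-symmetric event $A$
concerning the $\rho_x$ in one block, put
\begin{equation}
p(A)={\rm Prob}(A\text{ occurs in every block})^{b^d/V}.
\end{equation}
The chessboard estimate\cite{FILS,Biskup} states that, for $L/b$ even,
events $A_1,\dots,A_j$ occur in $j$ given distinct blocks with
probability at most $p(A_1)\cdots p(A_j)$.

Let $u<u_{\rm c}$ and $0<\eta<\rho_1/4$. Call a block good, of type $0$
or $\rho_1$, if all its $\rho_x$ lie within $\eta$ of that value. Call
it bad otherwise. At $r=r_1$ the only minimizers of ${\cal V}$ are $0$
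and $\rho_1$. By continuity and growth at infinity, there are
$c,\beta>0$ such that
\begin{equation}\label{gap}
{\cal V}(\rho)-f(r)+(\rho-s)^2\ge3c
\end{equation}
whenever $|r-r_1|\le\beta$, $\rho\ge0$, and $s$ is at distance at least
$\eta/2$ from $\{0,\rho_1\}$. Choose $0<\delta<\eta/4$ with
$4\delta^2\le c$, and a large constant $M$. A bad block then falls
under one of three cases.

\begin{itemize}
\item[(i)] Its $\rho_x$ vary by more than $\delta$. If this happens in
every block, the sum in Eq.~(\ref{rough}) exceeds
$2^{-d}\delta V/b^d$. Hence $p\le\exp(C_1b^d-2^{-d}t\delta)$.

\item[(ii)] All its $\rho_x$ exceed $M$. Since $\Gamma\ge0$, this
happens everywhere with probability at most
$Z^{-1}\exp[-V\min_{\rho\ge M}(r\rho+u\rho^2)]$. For $M$ large enough,
(A) gives $p\le\exp(-cb^d)$.

\item[(iii)] All its $\rho_x$ lie within $2\delta$ of some
$s\in\delta\mathbb Z\cap[-G-\delta,M]$ at distance at least $\eta/2$
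from $\{0,\rho_1\}$. For given $s$, this happens everywhere with
probability at most
\begin{equation}
{\rm e}^{4\delta^2V}\big\langle{\rm e}^{-\sum_x(\rho_x-s)^2}\big\rangle
\le{\rm e}^{cV-3cV+o(V)}.
\end{equation}
Here we used Eq.~(\ref{gap}), together with (A) at $(r,u)$ and at
$(r-2s,u+1)$. Again $p\le\exp(-cb^d)$.
\end{itemize}

The number of events listed is independent of $b$, $t$, and $N$. Let
$\zeta$ be the sum of their weights $p$. Choosing first $b$, then $t$,
and then $N$ large, we make $\zeta$ as small as we please for all large
$L$, uniformly in $|r-r_1|\le\beta$. Any $j$ given blocks are all bad
with probability at most $\zeta^j$.

The last step is a Peierls argument. Good blocks of different type
cannot be neighbors. Suppose two given blocks are not both good and of
the same type. Then one of them is bad, or they are separated by bad
blocks. Cut the periodic lattice open into a box. A minimal separating
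set in a box is connected when diagonal neighbors are
counted.\cite{Timar} If it has $j$ members, it lies within distance $j$
of one of the two blocks, so there are at most $C^j$ candidates. The
event in question thus has probability at most
$\sum_{j\ge1}(C\zeta)^j\le C'\zeta$, wherever the two blocks are.

Let $\chi$ be the type of the block at the origin, with $\chi=0$ if
that block is bad. By (A) and concavity in $u$, the moment
$\langle\rho_x^2\rangle$ is bounded. Schwarz's inequality then gives,
for $\bar\rho=V^{-1}\sum_x\rho_x$ and small $\zeta$,
\begin{equation}
\langle|\bar\rho-\chi|\rangle\le\eta+C\sqrt\zeta\le2\eta .
\end{equation}
Wherever $f_N$ is differentiable, the exponential Chebyshev inequality
shows that $\bar\rho\to f_N'(r)$ in probability as $L\to\infty$.
Consequently, $f_N'$ takes no value in $(2\eta,\rho_1-2\eta)$ for
$|r-r_1|\le\beta$.

By (A), this monotone function lies above the excluded interval near
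$r_1-\beta$ and below it near $r_1+\beta$. It must therefore jump by at
least $\rho_1-4\eta$. Concavity and (A) also bound the jump by
$\rho_*(r_1-\beta)+o(1)$. Since $\eta$ and $\beta$ can be taken
arbitrarily small, (B) follows.

\section{Conclusions}

The order of the transition in the large-$n$ limit is decided by the
integral (\ref{uc}). In $d=3$, small lattice spacing corresponds to
$g\to0$. Setting $k=gq$ and using Eq.~(\ref{small}), we find by
dominated convergence
\begin{equation}
\frac{u_{\rm c}}g\to\frac1{\pi^2}\int_0^\infty\frac{dq}{(q+1/16)^2}
=\frac{16}{\pi^2}.
\end{equation}
Since $\lambda/e^2=2u/gn$, the threshold is $\lambda/e^2=32/(\pi^2n)$.
In $d=4$, the substitution $y=g\ln(1/|k|)$ gives
$u_{\rm c}/g\to(3/8\pi^2)\int_0^\infty dy\,(1+y/24\pi^2)^{-2}=9$. The
resulting ratio $\lambda/e^2=18/n$ agrees at large $n$ with the
tricritical root of Refs.~\cite{HLM,Schakel}. At strong charge,
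$u_{\rm c}$ saturates: for $u\ge\int_k\tr\Pi^{-2}$, no fixed value of
$g$ produces a jump that survives the limit.

The nonanalytic term can also be read off. In $d=3$, Eq.~(\ref{der})
gives $W'''\simeq(2^{15}/\pi^2)\ln(1/\rho)$ as $\rho\to0$, so that
\begin{equation}
{\cal V}(\rho)={\cal V}(0)+[r+W'(0)]\rho+(u-u_{\rm c})\rho^2
+\frac{2^{14}}{3\pi^2}\,\rho^3\ln\frac1\rho+\cdots .
\end{equation}
The cubic term is replaced by $|\Phi|^6\ln|\Phi|$, with the same
coefficient on both sides of the threshold. This proves the contention
of Ref.~\cite{Schakel} in the large-$n$ limit, and shows that the jump
inferred from the cubic term is wrong for $u\ge u_{\rm c}$. The order
is fixed by the analytic quartic term, which the $1/n$ argument of that
paper sets aside.

The closest earlier work is that of Arnold and Yaffe,\cite{AY} to whom
the continuum value $32/(\pi^2n)$ is due, and of Arnold and
Wright,\cite{AW} who computed its first correction. Their calculations
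are diagrammatic and come without bounds on the remainder. What is new
here is the control of the full functional integral, the threshold for
arbitrary lattice charge and dimension, and the proof of a
discontinuity at finite $n$ for every $u$ below that threshold. Their
correction term is beyond our estimates.

Other studies approach the question through fixed points. Four-loop
resummation\cite{Ihrig} places the onset of a stable charged fixed
point in $d=3$ at $N=12.2(3.9)$, and simulations\cite{BPV} find
continuous transitions for $N\ge10$. The tricritical fixed point is
less secure. The stability of its vacuum at large $N$ is a delicate
matter,\cite{DLN} and a recent functional renormalization-group
study\cite{FY} finds that it disappears near $N=9.5$. Our argument does
not require any fixed point to exist.

On the rigorous side, Kennedy and King\cite{KK} proved that the model
with one complex field has a phase transition, without determining its
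order. Kupiainen\cite{Kupiainen} justified the $1/n$ expansion of the
neutral model above the spherical critical temperature. The use of
chessboard estimates to prove discontinuities goes back to Koteck\'y
and Shlosman.\cite{KS} Their combination with Gaussian free energies on
large blocks follows Biskup, Chayes, and Kivelson.\cite{BCK}

Our results have three limitations. Above the threshold we show that
the jump per component tends to zero, not that it is exactly zero at
finite $n$. The continuum limit is taken after $n\to\infty$. Finally,
we have not estimated how large $n$ must be, so nothing is claimed for
$n=2$.

In summary, the screened potential is exact at large $n$, and a
discontinuity survives that limit if and only if $u<u_{\rm c}$.

\end{document}
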